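\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\R/\Z}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\HC}{\mathcal{C}}
\newcommand{\HF}{\mathcal{F}}
\newcommand{\HW}{\mathcal{W}}
\newcommand{\St}{\mathit{St}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Optimal planar immersions via the Gauss map]
{Optimal planar immersions of prescribed Arnold invariants via the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

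\begin{document}

\begin{abstract}
Lagemann and von der Mosel minimized a truncated tangent-point energy among
planar immersions with given winding number and Arnold invariants. They showed
that, as the truncation is removed, the minimizers subconverge to a curve that
crosses itself at right angles and almost minimizes every energy with a small
truncation parameter. We give a short proof of this theorem and of the
accompanying existence and Gamma convergence results. The energy is a
$q$-Dirichlet integral of the direction of chords, so Morrey's inequality in
two variables yields both equicontinuity of the tangents and self-avoidance.
The optimality of right angles follows by sliding the horizontal slices of a
rhombus, without evaluating any integral.
\end{abstract}

\maketitle

\section{Introduction}

Up to regular homotopy, a closed immersed curve $\g:\Sc\to\R^2$ is determined by
its winding number $W(\g)$, the degree of its unit tangent \cite{Whitney}. If the
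homotopy has to avoid self-tangencies and triple points, there are many more
classes, and Arnold's invariants $J^+$, $J^-$ and $\St$ \cite{Arnold} help to
tell them apart. A.~Lagemann and H.~von der Mosel \cite{LM} selected an optimal
curve in each such class. They removed $\delta$-neighborhoods of the crossings
from the tangent-point energy, minimized what remains, and let $\delta$ tend to
zero.

The purpose of this paper is a simpler proof of their results. Most of the work
in \cite{LM} goes into two points.

The first is compactness. It is obtained there from a Campanato-type estimate
for the tangent and a uniform bilipschitz estimate, which in turn needs a
closest pair of points, a rescaling and a local lower energy bound. We use
instead one inequality for the direction of the chord from $\g(x)$ to $\g(y)$,
viewed as a function of two variables. Bounded energy makes this function
H\"older continuous. At the diagonal, this controls the tangent. Away from the
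diagonal it forbids new self-intersections, since the chord direction reverses
when one endpoint passes through the other.

The second point is that a right angle is the cheapest crossing. In \cite{LM}
this takes an explicit formula for the energy of a crossing and an analysis of
its derivative over several pages. We take the chord as the variable of
integration. The integrand then no longer depends on the angle, only the domain
does, and the domains are easy to compare.

Apart from basic calculus and measure theory, the only analytic result that we
quote is the classical Morrey inequality \eqref{eq:morrey}. No result of
\cite{LM} is used.

\subsection{Arnold invariants}\label{sec:1.1}
An immersion $\g\in C^1(\Sc,\R^2)$ is \emph{generic} if each of its multiple
points is a transverse double point. We write
\[
S(\g):=\{(u,v)\in(\Sc)^2: u\ne v,\ \g(u)=\g(v)\}.
\]
As in \cite{LM}, the setting rests on the standard fact that the generic
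immersions form an open subset of $C^1(\Sc,\R^2)$, on which the number of double
points is finite and locally constant.\footnote{Immersions that are $C^1$-close
to a generic $\g$ are injective on all intervals of some fixed length. Away from
the diagonal, the zeros of $(x,y)\mapsto\g(x)-\g(y)$ are non-degenerate. Under a
$C^1$-small perturbation each of them persists as exactly one non-degenerate
zero nearby, and no others appear.}
The path components of this set are therefore open. They are called
\emph{compartments}. On each of them $J^+$, $J^-$, $\St$ and $W$ take constant
values $j_+,j_-,s,\omega$, and there are $n=j_+-j_-$ double points
\cite{Arnold}. Nothing else about the invariants will be needed.

Throughout, we fix a compartment $\HC=\HC(j_\pm,s,\omega)$ and an exponent $q>2$.
For $\g\in\HC$ the set $S(\g)$ consists of $2n$ ordered pairs, and
$\alpha_1(\g),\dots,\alpha_n(\g)\in(0,\frac\pi2]$ denote the angles between the
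tangent lines at the double points. The distance in $\Sc$ is written $|x-y|$, and
$B_r(x):=(x-r,x+r)\subset\Sc$.

\subsection{The truncated energy}\label{sec:1.2}
For embedded curves, the regularizing and self-avoiding effects of the
tangent-point energy were established by P.~Strzelecki and H.~von der Mosel
\cite{SM}. S.~Blatt \cite{Blatt} identified the energy space as
$W^{2-\frac1q,q}$; see also Blatt and Reiter \cite{BR}. A $C^1$-curve belongs to
this space if and only if
\[
[\g']^q:=\iint_{(\Sc)^2}\frac{|\g'(x)-\g'(y)|^q}{|x-y|^q}\,dx\,dy<\infty .
\]
A transverse crossing has infinite energy. Following work on the M\"obius energy
by R.~Dunning \cite{Dunning} and D.~Kube (see the account in \cite{LM}), Lagemann
and von der Mosel therefore introduced the following curves and functionals.

\begin{definition}\label{def:admissible}
For $\eta\in(0,1)$ let $\HF_\eta$ be the set of arclength parametrized curves
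$\g\in\HC$ such that the first entries $u$ of the $2n$ pairs $(u,v)\in S(\g)$
have mutual distances at least $2\eta$, and $\g$ is affine on each $B_\eta(u)$.
Set
\[
\HW_\eta:=\HF_\eta\cap W^{2-\frac1q,q}(\Sc,\R^2),\qquad
\HF_\eta^\perp:=\{\g\in\HF_\eta:\alpha_i(\g)=\tfrac\pi2\text{ for all }i\}.
\]
For $\g\in\HF_\eta$ and $\delta\in(0,\frac\eta2]$ let
$Y_\delta(\g):=\bigcup_{(u,v)\in S(\g)}B_\delta(u)\times B_\delta(v)$ and
\[
\TP_{q,\delta}(\g):=\iint_{(\Sc)^2\setminus Y_\delta(\g)}
\Big(\frac{2\dist(\ell(x),\g(y))}{|\g(y)-\g(x)|^2}\Big)^q\,dx\,dy,
\]
where $\ell(x):=\g(x)+\R\g'(x)$.
\end{definition}

In the notation of \cite{LM}, $\HF_\eta=\HF(\eta,j_\pm,s,\omega)\cap\HC$.

\subsection{Main results}\label{sec:1.3}
The five statements below are those of \cite[Section~1.3]{LM}, in slightly
sharper form. The central one is Theorem~\ref{thm:limit}. The first provides
competitors.

\begin{theorem}[Admissible curves]\label{thm:admissible}
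There are $\eta_*=\eta_*(\HC)>0$ and a $C^\infty$-curve that lies in
$\HF_\eta^\perp$ for all $\eta\in(0,\eta_*]$.
\end{theorem}

In \cite{LM} the remaining results are stated for $\eta$ below thresholds
$\eta_0(\HC)>\eta_1(\HC)$, which guarantee a $C^{1,1}$-curve in $\HF_\eta$ and in
$\HF_\eta^\perp$, respectively. By Theorem~\ref{thm:admissible} one may take
$\eta_0=\eta_*$ and $\eta_1=\eta_*/2$. Since $C^{1,1}\subset W^{2-\frac1q,q}$,
our hypotheses also cover any other choice of these thresholds.

\begin{theorem}[Minimizers]\label{thm:min}
If $\HW_\eta\ne\emptyset$ and $\delta\in(0,\frac\eta2]$, then $\TP_{q,\delta}$
attains its minimum on $\HF_\eta$, and every minimizer lies in $\HW_\eta$.
\end{theorem}

\begin{theorem}[Gamma convergence]\label{thm:gamma}
There is a continuous, strictly decreasing function
$\rho:(0,\frac\pi2]\to(0,\infty)$, depending only on $q$, such that on
$(\HW_\eta,\|\cdot\|_{C^1})$ the functionals $\delta^{q-2}\TP_{q,\delta}$ converge
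as $\delta\to0$, both pointwise and in the sense of Gamma convergence, to
\begin{equation}\label{eq:R}
R_q(\g):=\sum_{i=1}^n\rho(\alpha_i(\g)).
\end{equation}
In particular $R_q(\g)\ge n\rho(\frac\pi2)$, with equality if and only if all
intersection angles of $\g$ are right angles.
\end{theorem}

\begin{theorem}[The limit curve is an almost-minimizer]\label{thm:limit}
Suppose that $\HW_\eta\cap\HF_\eta^\perp\ne\emptyset$. Let
$\delta_k\in(0,\frac\eta2]$ tend to zero, and let $\g_k$ minimize
$\TP_{q,\delta_k}$ in $\HF_\eta$. Then, after translations, a subsequence of
$(\g_k)$ converges in $C^1$ to a curve $\G^\eta\in\HW_\eta\cap\HF_\eta^\perp$. For
every $\epsilon>0$ there is $\hat\delta>0$ with
\begin{equation}\label{eq:almost}
\inf_{\HF_\eta}\TP_{q,\delta}\le\TP_{q,\delta}(\G^\eta)
<\inf_{\HF_\eta}\TP_{q,\delta}+\epsilon
\quad\text{for all }\delta\in(0,\hat\delta).
\end{equation}
Moreover, $\delta_k^{q-2}\TP_{q,\delta_k}(\g_k)\to R_q(\G^\eta)$.
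\end{theorem}

\begin{corollary}[Minimality among right-angled curves]\label{cor:right}
The curve $\G^\eta$ minimizes $\TP_{q,\delta}$ in $\HF_\eta^\perp$ for every
$\delta\in(0,\frac\eta2]$.
\end{corollary}

\noindent{\bf Remarks.}
1. The relation \eqref{eq:gauss} between the tangent-point integrand and the
chord direction is known. E.~D\"ohrer and A.~Dohmen \cite{DD} attribute it to
Blatt, with reference to \cite[\S5]{Volkmann}, and use it for sharp lower energy
bounds. Extending the chord direction to the diagonal by the tangent goes back to
H.~Hopf \cite{Hopf}. What we add is its combination with Morrey's inequality to
obtain compactness (Lemma~\ref{lem:osc} and Theorem~\ref{thm:compact}), and the
comparison of crossings in Lemma~\ref{lem:angle}, which is in the spirit of
Steiner symmetrization. We have not found these two arguments in the literature.

2. Lemma~\ref{lem:space} adapts Blatt's characterization of the energy space, and
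the first half of its proof is that of \cite{Blatt,BR}. The flow in
Section~\ref{sec:2} is the usual device for extending isotopies
\cite[Chapter~8]{Hirsch}. The idea of splitting off the energy of the straight
crossings and comparing with a right-angled curve is taken from \cite{LM}. We
phrase it as a standard penalty argument.

\medskip
Section~\ref{sec:2} constructs admissible curves. Section~\ref{sec:3} expresses
the energy through the chord direction, and Section~\ref{sec:4} derives
compactness and the existence of minimizers. The limit $\delta\to0$ is treated in
Section~\ref{sec:5}.

\section{Construction of admissible curves}\label{sec:2}

We straighten the crossings by an isotopy of the plane, which can neither create
nor destroy self-intersections.

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
Since $\HC$ is open, it contains a smooth curve $\g$. At each double point
$p=\g(u)=\g(v)$ label the parameters so that $\det(\g'(u),\g'(v))>0$. Let
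$a:=\g'(u)$, let $a^\perp$ be its rotation by $+\frac\pi2$, and set for
$t\in[0,1]$
\[
\Psi_t(\sigma,\tau):=(1-t)\big(\g(u+\sigma)+\g(v+\tau)-p\big)
+t\big(p+\sigma a+\tau a^\perp\big).
\]
Then $\Psi_t(0)=p$ and $\det D\Psi_t(0)=(1-t)\det(a,\g'(v))+t|a|^2>0$. By the
inverse function theorem and the compactness of $[0,1]$, the local inverses
$\Psi_t^{-1}$ exist on a common disc $D$ around $p$ and are smooth jointly with
$t$. Choose the discs of different double points disjoint, and in each of them
take $\chi\in C_0^\infty(D)$ with $\chi=1$ near $p$. The time-dependent vector
field
\[
X_t:=\chi\cdot(\partial_t\Psi_t)\circ\Psi_t^{-1}\ \text{ on each disc},\qquad
X_t:=0\ \text{ elsewhere},
\]
is smooth and compactly supported. It generates diffeomorphisms $H_t$ of $\R^2$
with $H_0=\mathrm{id}$. For $(\sigma,\tau)$ near $0$ the path
$t\mapsto\Psi_t(\sigma,\tau)$ stays in $\{\chi=1\}$ and is thus an integral curve
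of $X$. Hence $H_1\circ\Psi_0=\Psi_1$ near $0$, and in particular
\[
H_1(\g(u+\sigma))=p+\sigma a,\qquad H_1(\g(v+\tau))=p+\tau a^\perp
\quad\text{for small }\sigma,\tau.
\]
The curves $H_t\circ\g$ are generic, with $S(H_t\circ\g)=S(\g)$. So $H_1\circ\g$
lies in $\HC$, and it consists of two perpendicular segments near each double
point. Scale it to length one and parametrize it by arclength. This does not
leave $\HC$, because dilations and orientation preserving reparametrizations can
be joined to the identity. The resulting smooth curve lies in $\HF_\eta^\perp$ for
all small $\eta$.
\end{proof}

\section{The Gauss map and the energy space}\label{sec:3}

In this section $\g\in\HF_\eta$ and $0<\delta\le\frac\eta2$. Let
$\Omega_\delta(\g)$ be the complement in $(\Sc)^2$ of the diagonal and of
$\overline{Y_\delta(\g)}$. It is open and symmetric, and it differs from the
domain of $\TP_{q,\delta}$ by a null set. Points of $\overline{Y_\delta(\g)}$
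satisfy $|x-y|\ge2\eta-2\delta\ge\eta$, so
\begin{equation}\label{eq:strip}
\{(x,y):0<|x-y|<\eta\}\subset\Omega_\delta(\g).
\end{equation}
The \emph{Gauss map}
\[
\varphi(x,y):=\frac{\g(y)-\g(x)}{|\g(y)-\g(x)|}
\]
is of class $C^1$ on $\Omega_\delta(\g)$. The derivative of $z\mapsto z/|z|$ is
$1/|z|$ times the orthogonal projection onto $z^\perp$. With
$a\wedge b:=\det(a,b)$ this gives
\begin{equation}\label{eq:gauss}
|\partial_x\varphi|=\frac{|\g'(x)\wedge\varphi|}{|\g(y)-\g(x)|}
=\frac{\dist(\ell(x),\g(y))}{|\g(y)-\g(x)|^2},\qquad
|\partial_y\varphi|=\frac{|\g'(y)\wedge\varphi|}{|\g(y)-\g(x)|}.
\end{equation}
By the symmetry of the domain,
\begin{equation}\label{eq:dirichlet}
\|\partial_x\varphi\|_{L^q(\Omega_\delta(\g))}
=\|\partial_y\varphi\|_{L^q(\Omega_\delta(\g))}
=\tfrac12\TP_{q,\delta}(\g)^{\frac1q}.
\end{equation}

We recall Morrey's inequality; see, e.g., \cite[proof of Theorem~9.12]{Brezis}.
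For $q>2$ there is a constant $c_q$ such that, for every open square
$Q\subset\R^2$ of side $r$ (not necessarily parallel to the axes) and every
$f\in C^1(Q,\R^2)$,
\begin{equation}\label{eq:morrey}
\osc_Qf:=\sup_{z,z'\in Q}|f(z)-f(z')|
\le c_q\,r^{1-\frac2q}\big(\|\partial_xf\|_{L^q(Q)}+\|\partial_yf\|_{L^q(Q)}\big).
\end{equation}
Squares of side at most $\frac12$ embed into $(\Sc)^2$, so it applies there too.

\begin{lemma}[Energy controls chords and tangents]\label{lem:osc}
Let $\TP_{q,\delta}(\g)\le M$. Then every open square $Q\subset\Omega_\delta(\g)$
of side $r\le\frac12$ satisfies
\begin{equation}\label{eq:osc}
\osc_Q\varphi\le c_qM^{\frac1q}r^{1-\frac2q}.
\end{equation}
Moreover,
\begin{equation}\label{eq:hoelder}
|\g'(x)-\g'(y)|\le2c_qM^{\frac1q}|x-y|^{1-\frac2q}
\quad\text{for }|x-y|<\tfrac\eta4.
\end{equation}
\end{lemma}

\begin{proof}
The first estimate is \eqref{eq:morrey} combined with \eqref{eq:dirichlet}. For
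the second, let $x<y<x+\frac\eta4$ and consider the square
\[
Q:=\{(t-\sigma,t+\sigma):x<t<y,\ 0<\sigma<y-x\},
\]
which has one side on the diagonal. Its side length is $\sqrt2(y-x)$, and it lies
in $\Omega_\delta(\g)$ by \eqref{eq:strip}. As $\g$ is $C^1$ with unit speed,
$\varphi$ tends within $Q$ to $\g'(x)$ at the corner $(x,x)$ and to $\g'(y)$ at
the corner $(y,y)$. Now apply \eqref{eq:osc}.
\end{proof}

The next lemma concerns a single curve and need not be uniform.

\begin{lemma}[Energy space]\label{lem:space}
$\TP_{q,\delta}(\g)$ is finite if and only if $\g\in\HW_\eta$.
\end{lemma}

\begin{proof}
Choose $r\in(0,\frac\eta2)$ with $|\g'(x)-\g'(y)|\le\frac12$ for $|x-y|\le r$. On
the compact set $\{|x-y|\ge r\}\setminus Y_\delta(\g)$ we have $\g(x)\ne\g(y)$, so
the energy integrand is bounded there. The integrand of $[\g']^q$ is bounded on
all of $\{|x-y|\ge r\}$. It remains to compare the two integrals over the pairs
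$y=x+w$ with $0<|w|<r$. For these, the vector
\[
b:=\frac{\g(y)-\g(x)}{w}=\int_0^1\g'(x+tw)\,dt
\]
is within distance $\frac12$ of both $\g'(x)$ and $\g'(y)$. In particular
$|b|\ge\frac12$, and \eqref{eq:gauss} gives
\[
|\partial_x\varphi|=\frac{|\g'(x)\wedge(b-\g'(x))|}{|w|\,|b|^2}
\le4\int_0^1\frac{|\g'(x+tw)-\g'(x)|}{|w|}\,dt .
\]
By Jensen's inequality and the substitution $\sigma=tw$, the integral of
$|\partial_x\varphi|^q$ over $\{|w|<r\}$ is at most
$4^q[\g']^q\int_0^1t^{q-1}\,dt$. Thus curves in $\HW_\eta$ have finite energy.

Conversely, $\nu:=b/|b|=\pm\varphi$ makes an acute angle with $\g'(x)$ and with
$\g'(y)$. Unit vectors $e,\nu$ at an acute angle satisfy
$|e-\nu|\le\sqrt2\,|e\wedge\nu|$. Using \eqref{eq:gauss} and
$|\g(y)-\g(x)|\le|w|$, we obtain
\[
|\g'(x)-\g'(y)|\le|\g'(x)-\nu|+|\g'(y)-\nu|
\le\sqrt2\,|w|\big(|\partial_x\varphi|+|\partial_y\varphi|\big).
\]
By \eqref{eq:dirichlet}, finite energy therefore implies $[\g']<\infty$.
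\end{proof}

\section{Minimizing the truncated energy}\label{sec:4}

Estimate \eqref{eq:osc} also keeps limits inside the compartment.

\begin{theorem}[Compactness and lower semicontinuity]\label{thm:compact}
Let $0<\delta\le\frac\eta2$, and let $\g_k\in\HF_\eta$ satisfy $\g_k(0)=0$ and
$\TP_{q,\delta}(\g_k)\le M<\infty$. Then a subsequence converges in $C^1$ to a
curve $\g\in\HF_\eta$, and along this subsequence
$\TP_{q,\delta}(\g)\le\liminf_{k\to\infty}\TP_{q,\delta}(\g_k)$.
\end{theorem}

\begin{proof}
\emph{Step 1: The limit.}
By \eqref{eq:hoelder} and the Arzel\`a--Ascoli theorem we may assume that
$\g_k\to\g$ in $C^1$, so $|\g'|=1$. We may also assume that the $2n$ pairs in
$S(\g_k)$ converge. Their limits form a symmetric set $S$ of $2n$ pairs whose
first entries have mutual distances at least $2\eta$. For $(u,v)\in S$ we have
$|u-v|\ge2\eta$ and $\g(u)=\g(v)$, and $\g$ is affine on $B_\eta(u)$ and on
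$B_\eta(v)$. Let $\Omega$ be the complement of the diagonal and of the closed
squares $\overline{B_\delta(u)\times B_\delta(v)}$, $(u,v)\in S$. Every compact
subset of $\Omega$ lies in $\Omega_\delta(\g_k)$ for large $k$.

\emph{Step 2: $\g(x)\ne\g(y)$ for all $(x,y)\in\Omega$.}
Suppose that $\g(x)=\g(y)$. For small $t>0$, the closed axis-parallel square of
side $4t$ centered at $(x,y)$ lies in $\Omega$, and $\g(x\pm t)\ne\g(x)$. Apply
\eqref{eq:osc} to the Gauss map of $\g_k$ at the points $(x-t,y)$ and $(x+t,y)$
of this square, and let $k\to\infty$. Since $\g(y)=\g(x)$, the result is
\[
\left|\frac{\g(x)-\g(x-t)}{|\g(x)-\g(x-t)|}
-\frac{\g(x)-\g(x+t)}{|\g(x)-\g(x+t)|}\right|
\le c_qM^{\frac1q}(4t)^{1-\frac2q}.
\]
As $t\to0$, the left-hand side tends to $|\g'(x)+\g'(x)|=2$ and the right-hand
side to $0$, a contradiction.

\emph{Step 3: $\g\in\HF_\eta$.}
The squares $B_\eta(u)\times B_\eta(v)$, $(u,v)\in S$, are mutually disjoint and
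miss the diagonal. If $\g'(v)=\pm\g'(u)$ for such a pair, then
$\g(u+t)=\g(v\pm t)$ for $\delta<t<\eta$. This contradicts Step~2, because
$(u+t,v\pm t)\in\Omega$. So the segments $\g(B_\eta(u))$ and $\g(B_\eta(v))$ are
transverse and meet only at their midpoints. Together with Step~2 this shows
$S(\g)=S$. There are no triple points, since the pairs in $S$ have distinct first
entries. Hence $\g$ is generic. Its compartment is open, so it contains $\g_k$
for large $k$ and equals $\HC$. By Step~1, $\g\in\HF_\eta$ and
$\Omega=\Omega_\delta(\g)$.

Finally, each point of $\Omega_\delta(\g)$ lies in $\Omega_\delta(\g_k)$ for large
$k$, and the energy integrands converge at that point. Fatou's lemma gives the
asserted inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The infimum is finite by Lemma~\ref{lem:space}. Translate the curves of a
minimizing sequence so that $\g_k(0)=0$. Theorem~\ref{thm:compact} then yields a
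minimizer. Every minimizer has finite energy and thus lies in $\HW_\eta$, again
by Lemma~\ref{lem:space}.
\end{proof}

\section{The limit \texorpdfstring{$\delta\to0$}{delta to 0}}\label{sec:5}

\subsection{The energy of a crossing and Gamma convergence}\label{sec:5.1}
For $z=(z_1,z_2)\ne0$ let $K(z):=(2|z_2|/|z|^2)^q$, and for
$\alpha\in(0,\frac\pi2]$ set
\begin{equation}\label{eq:rho}
\rho(\alpha):=2\iint_{\R^2\setminus(-1,1)^2}
K(\tau\cos\alpha-\sigma,\tau\sin\alpha)\,d\sigma\,d\tau>0 .
\end{equation}
We have $K(z)\le2^q|z|^{-q}$ with $q>2$, and the argument of $K$ in
\eqref{eq:rho} has squared length at least $(1-\cos\alpha)(\sigma^2+\tau^2)$. So
$\rho$ is finite, and it is continuous by dominated convergence. We define $R_q$
on all of $\HF_\eta$ by \eqref{eq:R}, and abbreviate
\[
E:=\TP_{q,\frac\eta2},\qquad
\lambda_\delta:=\delta^{2-q}-\big(\tfrac\eta2\big)^{2-q}.
\]

\begin{proposition}\label{prop:split}
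The functional $R_q$ is continuous on $(\HF_\eta,\|\cdot\|_{C^1})$, and
\begin{equation}\label{eq:split}
\TP_{q,\delta}=E+\lambda_\delta R_q\quad\text{on }\HF_\eta
\text{ for all }\delta\in(0,\tfrac\eta2].
\end{equation}
\end{proposition}

\begin{proof}
Let $(u,v)\in S(\g)$ have intersection angle $\alpha$. For a suitable sign and
suitable orthonormal coordinates, $\g'(u)=(1,0)$ and
$\pm\g'(v)=(\cos\alpha,\sin\alpha)$. Then
\[
\g(v\pm\tau)-\g(u+\sigma)=(\tau\cos\alpha-\sigma,\tau\sin\alpha)
\quad\text{for }|\sigma|,|\tau|<\eta,
\]
so the energy integrand at $(u+\sigma,v\pm\tau)$ is the integrand of
\eqref{eq:rho}. The latter is homogeneous of degree $-q$, so its integral over
$\R^2\setminus(-r,r)^2$ is $\frac12r^{2-q}\rho(\alpha)$. Subtracting the values
for $r=\delta$ and $r=\frac\eta2$ and summing over the $2n$ pairs proves
\eqref{eq:split}.

Now let $\g_k\to\g$ in $\HF_\eta$. Each subsequence has a further one along which
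the pairs in $S(\g_k)$ converge. By the separation in
Definition~\ref{def:admissible}, the limits are $2n$ distinct elements of
$S(\g)$, hence all of them. So the intersection angles converge, and
$R_q(\g_k)\to R_q(\g)$.
\end{proof}

\begin{lemma}[Right angles are optimal]\label{lem:angle}
The function $\alpha\mapsto\rho(\alpha)\sin\alpha$ is non-increasing on
$(0,\frac\pi2]$. In particular, $\rho$ is strictly decreasing.
\end{lemma}

\begin{proof}
The substitution $z=(\tau\cos\alpha-\sigma,\tau\sin\alpha)$ has Jacobian
$\sin\alpha$ in absolute value and maps $(-1,1)^2$ onto the rhombus
\[
D_\alpha:=\{z:|z_2|<\sin\alpha,\ |z_1-z_2\cot\alpha|<1\}.
\]
Therefore
\[
\rho(\alpha)\sin\alpha=2\iint_{\R^2\setminus D_\alpha}K(z)\,dz .
\]
Fix a height $z_2\ne0$. The function $g:=K(\cdot,z_2)$ is integrable, even, and
decreasing on $[0,\infty)$. Hence $\int_{c-1}^{c+1}g$ is even in $c$, and its
derivative $g(c+1)-g(c-1)$ is non-positive for $c\ge0$. The slice of $D_\alpha$
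at height $z_2$ is empty as long as $\sin\alpha\le|z_2|$. For larger $\alpha$ it
is the interval $(c-1,c+1)$ with $c=z_2\cot\alpha$, whose center moves towards
$0$ as $\alpha$ grows. So the integral of $g$ over the complement of the slice is
non-increasing in $\alpha$. Integrate over $z_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Note that $\delta^{q-2}\lambda_\delta\to1$, and that $E$ is finite on $\HW_\eta$
by Lemma~\ref{lem:space}. So \eqref{eq:split} gives pointwise convergence, and
constant sequences are recovery sequences. If $\xi_\delta\to\xi$ in $\HW_\eta$,
then Proposition~\ref{prop:split} and $E\ge0$ imply
\[
\liminf_{\delta\to0}\delta^{q-2}\TP_{q,\delta}(\xi_\delta)
\ge\lim_{\delta\to0}\delta^{q-2}\lambda_\delta R_q(\xi_\delta)=R_q(\xi).
\]
The remaining assertions follow from Lemma~\ref{lem:angle}.
\end{proof}

\subsection{The optimal curve}\label{sec:5.2}
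The functional $P:=R_q-n\rho(\frac\pi2)$ is continuous and non-negative on
$\HF_\eta$, and it vanishes exactly on $\HF_\eta^\perp$. By \eqref{eq:split},
\begin{equation}\label{eq:penalty}
\TP_{q,\delta}=E+\lambda_\delta P+n\rho(\tfrac\pi2)\lambda_\delta .
\end{equation}
The last term does not depend on the curve. Minimizing $\TP_{q,\delta}$ thus
means minimizing $E$ with a penalty for leaving $\HF_\eta^\perp$, whose weight
$\lambda_\delta$ increases to infinity as $\delta$ decreases to zero.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Set
\[
m:=\inf_{\HF_\eta^\perp}E,\qquad
\mu(\delta):=\inf_{\HF_\eta}(E+\lambda_\delta P).
\]
By hypothesis and Lemma~\ref{lem:space}, $m$ is finite. Clearly
$\mu(\delta)\le m$, and $\mu$ is non-increasing in $\delta$, so
$\mu_0:=\lim_{\delta\to0}\mu(\delta)\le m$ exists. The minimizers satisfy
\begin{equation}\label{eq:apriori}
E(\g_k)+\lambda_{\delta_k}P(\g_k)=\mu(\delta_k)\le m .
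\end{equation}
Hence $E(\g_k)\le m$ and $P(\g_k)\to0$. Translate so that $\g_k(0)=0$.
Theorem~\ref{thm:compact} with $\delta=\frac\eta2$ provides a subsequence that
converges in $C^1$ to some $\G^\eta\in\HF_\eta$. By continuity $P(\G^\eta)=0$,
that is, $\G^\eta\in\HF_\eta^\perp$. Along the subsequence,
\[
m\le E(\G^\eta)\le\liminf_{k\to\infty}E(\g_k)\le\mu_0\le m .
\]
So $E(\G^\eta)=\mu_0=m$, and $\G^\eta\in\HW_\eta$ by Lemma~\ref{lem:space}. Now
\eqref{eq:penalty} gives
\[
0\le\TP_{q,\delta}(\G^\eta)-\inf_{\HF_\eta}\TP_{q,\delta}
=m-\mu(\delta)\longrightarrow0\quad\text{as }\delta\to0,
\]
which is \eqref{eq:almost}. Finally,
\[
\delta_k^{q-2}\TP_{q,\delta_k}(\g_k)
=\delta_k^{q-2}\big(\mu(\delta_k)+n\rho(\tfrac\pi2)\lambda_{\delta_k}\big)
\longrightarrow n\rho(\tfrac\pi2)=R_q(\G^\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:right}]
We have just seen that $\G^\eta$ minimizes $E$ in $\HF_\eta^\perp$. On this set
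$\TP_{q,\delta}-E$ is constant by \eqref{eq:penalty}.
\end{proof}

\noindent{\bf Remark.}
The proof also gives a rate. Lemma~\ref{lem:angle} implies
\[
\rho(\alpha)-\rho(\tfrac\pi2)\ge\rho(\tfrac\pi2)\Big(\frac1{\sin\alpha}-1\Big)
\ge\tfrac12\rho(\tfrac\pi2)\big(\tfrac\pi2-\alpha\big)^2 .
\]
By \eqref{eq:apriori}, the intersection angles of the minimizers $\g_k$ therefore
differ from $\frac\pi2$ by $O\big(\delta_k^{(q-2)/2}\big)$.

\end{document}
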